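\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\huge\bf Exact matching of K\"ahler metrics in\\[3mm] $N=1$ electric--magnetic duality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1.5cm

\begin{abstract}
We construct a K\"ahler potential for the magnetic dual of $SU(N_c)$ supersymmetric QCD which makes the duality map an exact holomorphic isometry onto both baryonic branches of the classical electric moduli space. Its boundary values reproduce the mesonic strata. With flat dual quarks, by contrast, no meson metric gives even a local isometry. For an arbitrary electric metric with the symmetries of the theory, we determine exactly which compact sets of Higgs vacua can be reproduced by an everywhere regular magnetic K\"ahler potential.
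\end{abstract}

\vfill
\end{titlepage}

According to Seiberg's duality \cite{Seiberg}, supersymmetric QCD with gauge group $SU(N_c)$ and $N_f$ flavours has the same infrared physics as a magnetic theory with gauge group $SU(N_f-N_c)$. The vacua of each theory are labelled by holomorphic gauge invariants \cite{LT}, and the duality identifies these invariants. Around a vacuum which breaks the gauge group completely, the light fields are governed by a non-linear sigma model. Its Lagrangian depends on a K\"ahler metric on the moduli space, about which the chiral ring says nothing. One may therefore ask whether the two theories also define the same metric.

This question was raised by Brax, Grojean and Savoy \cite{BGS}. They took a flat metric for the dual quarks and proposed that the moduli spaces coincide, together with their K\"ahler structures, when the mesons span $U(N_f,N_f)/U(N_f)\times U(N_f)$. The induced potentials were compared only near one point, and in non-holomorphic coordinates, an obstacle stressed again in \cite{BGS2}. With $N=2$ supersymmetry, exact isometries between dual Higgs branches are known \cite{AP,RL}, and it was suggested in \cite{RL} that the $N=1$ K\"ahler potentials should match in a similar way. For unitary gauge groups with four supercharges, the Higgs branches have been identified as complex manifolds (see \cite{JSW}). The magnetic kinetic terms have also been studied by means of hidden local symmetry \cite{Komargodski,AB}. To our knowledge, no exact matching of the $N=1$ metrics has been obtained.

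In this letter we solve the problem for all $N_c\geq2$ and $N_f\geq N_c+2$. Our main result is the magnetic K\"ahler potential (\ref{Kstar}), which reproduces the classical electric metric exactly on the whole of both baryonic branches, and the electric potential on all the mesonic strata. It couples the dual quarks to the mesons. We show that a departure from flat dual quarks is necessary, so that the metric statement of \cite{BGS} has to be corrected. We then allow any electric metric with the symmetries of the quantum theory. A regular magnetic potential can reproduce it on a compact subset of the branch with non-zero dual baryon if and only if the electric baryon is larger than the antibaryon throughout that subset.

\vspace{.2cm}
We begin with the general facts that will be needed. A real function is {\it plurisubharmonic} (psh) if it is upper semicontinuous and subharmonic on complex lines. For a smooth function $\cK$ this means that the Hermitian form $\ddb\cK=\cK_{a\bar b}\,\delta z^a\delta\bar z^b$ is non-negative. The function is {\it strictly} psh if this form is positive definite, that is, if $\cK$ is the potential of a K\"ahler metric.

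Let a compact gauge group with Hermitian generators $T^A$ act linearly on fields $z$, and let $\cK$ be invariant and strictly psh. The $D$-terms are the derivatives of $\cK$ along the curves $e^{\tau T^A/2}z$. Where the gauge group is completely broken, $\cK$ is strictly convex along every such curve, so that a complexified orbit contains at most one gauge orbit of $D$-flat points. The value of $\cK$ at the $D$- and $F$-flat points, expressed in terms of the holomorphic invariants, is the K\"ahler potential of the moduli space \cite{ADS,HKLR}. We call it the {\it induced} potential.

The following properties of psh functions can be found in \cite[Ch.~I, \S5]{Demailly}. The logarithm of a norm of a holomorphic map is psh. The supremum of a family of psh functions which is locally bounded above is psh after upper semicontinuous regularization. Convolution with a smooth radial probability density gives a smooth psh function. Two smooth strictly psh functions have a {\it regularized maximum}, which is smooth and strictly psh, and equals the larger of the two wherever they differ by more than a prescribed $\epsilon>0$. We shall also use the theorem of Grauert and Remmert \cite{GR}: a psh function defined outside an analytic subset of complex codimension at least two extends across it as a psh function. In particular it is locally bounded above near that subset.

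\vspace{.2cm}
Consider first the electric theory. We abbreviate $N=N_c$ and $n=N_f-N_c$. The quarks and antiquarks form an $N_f\times N$ matrix $Q$ and an $N\times N_f$ matrix $\tilde Q$, with K\"ahler potential $\tr(Q^\dagger Q+\tilde Q\tilde Q^\dagger)$. The moduli space $\cM$ is parametrized by the meson $M=Q\tilde Q$ and by the baryons $B$ and $\tilde B$, which are the exterior products of the columns of $Q$ and of the rows of $\tilde Q$. Thus $|B|^2=\det Q^\dagger Q$ and $|\tilde B|^2=\det\tilde Q\tilde Q^\dagger$.

For any $N_f\times N_f$ matrix $M$, let $m_1\geq\dots\geq m_{N_f}\geq0$ be its singular values, and put $\Delta(M)=m_1\cdots m_N$. On $\cM$ one has
\begin{equation}
\Lambda^NM=B\otimes\tilde B\ ,\qquad |B|\,|\tilde B|=\Delta(M)\ .
\label{syzygy}
\end{equation}
The anomaly-free group $SU(N_f)\times SU(N_f)\times U(1)_B\times U(1)_R$ acts on the scalars as $Q\to LQ$, $\tilde Q\to\tilde QR^{-1}$, with arbitrary $L,R\in U(N_f)$. Charge conjugation exchanges $Q$ with $\tilde Q^T$.

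Let $X$ and $\tilde X$ be the open subsets $B\neq0$ and $\tilde B\neq0$ of $\cM$. A non-zero $B$ determines $Q$ up to $SL(N,\mathbb C)$, and $M$ then determines $\tilde Q$. Hence $X$ is the manifold of pairs $(B,M)$, where $B$ is a non-zero decomposable $N$-vector and the image of $M$ lies in the $N$-plane of $B$. Up to a permutation of flavours, it is covered by the holomorphic coordinates
\begin{equation}
B=t\,\Lambda^N\begin{pmatrix}\one\\ u\end{pmatrix},\qquad
M=\begin{pmatrix}\one\\ u\end{pmatrix}w\ ,\qquad
t\in\mathbb C^*,\quad u\in\mathbb C^{n\times N},\quad w\in\mathbb C^{N\times N_f}\ .
\label{coord}
\end{equation}

The $D$-terms vanish when
\begin{equation}
Q^\dagger Q-\tilde Q\tilde Q^\dagger=\lambda\one
\label{Dflat}
\end{equation}
for some real $\lambda$. If $Q^\dagger Q$ has eigenvalues $a_i$, then $\tilde Q\tilde Q^\dagger$ has eigenvalues $a_i-\lambda$, and $m_i^2=a_i(a_i-\lambda)$. Writing
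\begin{equation}
s_i=\sqrt{\lambda^2+4m_i^2}\ ,\qquad a_i=\tfrac12(\lambda+s_i)\ ,
\label{sa}
\end{equation}
we find that the induced potential is given by
\begin{equation}
K_e=\sum_{i=1}^Ns_i\ ,\qquad |B|^2=\prod_{i=1}^Na_i\ ,\qquad |\tilde B|^2=\prod_{i=1}^N(a_i-\lambda)\ .
\label{Ke}
\end{equation}
In particular $\lambda$ has the sign of $|B|-|\tilde B|$. In the terminology of \cite{BGS}, the two {\it baryonic branches} are $\lambda>0$ and $\lambda<0$. By (\ref{syzygy}) they are
\begin{equation}
\cM_+=\{|B|>|\tilde B|\}=\{(B,M)\in X:\ |B|^2>\Delta(M)\}
\label{Mplus}
\end{equation}
and its charge conjugate $\cM_-$. Their union is open and dense in $\cM$. The complement $\lambda=0$ consists of the {\it mesonic strata}, labelled by $r=\rank M\leq N$. There $K_e=2\tr\sqrt{M^\dagger M}$. The baryons vanish for $r<N$, while $r=N$ is the real hypersurface $|B|=|\tilde B|\neq0$.

\vspace{.2cm}
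The scalars of the magnetic theory are an $n\times N_f$ matrix $q$, an $N_f\times n$ matrix $\tilde q$ and an unconstrained $N_f\times N_f$ matrix $M$. They span a vector space $\cV$. The gauge group is $SU(n)$, and the superpotential $W=\tr qM\tilde q$ gives the $F$-flatness conditions
\begin{equation}
qM=0\ ,\qquad M\tilde q=0\ ,\qquad \tilde qq=0\ .
\label{Fflat}
\end{equation}
The anomaly-free symmetries act, through a finite cover of $U(N_f)\times U(N_f)$, as
\begin{equation}
q\to(\det L)^{1/n}qL^{-1}\ ,\qquad \tilde q\to(\det R)^{-1/n}R\tilde q\ ,\qquad M\to LMR^{-1}\ .
\end{equation}
Charge conjugation exchanges $q$ with $\tilde q^T$ and transposes $M$. A function on $\cV$ will be called {\it invariant} if it is preserved by all these transformations and by the gauge group.

If $\rank q=n$, the conditions (\ref{Fflat}) reduce to $\tilde q=0$ and $qM=0$. They define a complex manifold $Z$, whose charge conjugate we call $\tilde Z$. The dual baryon $b$, the exterior product of the rows of $q$, determines $q$ up to $SL(n,\mathbb C)$. Its contraction $*b$ with the flavour $\epsilon$-tensor is a decomposable $N$-vector whose plane is $\ker q$. With the matching scales set to one, Seiberg's map is
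\begin{equation}
\pi:\ (q,0,M)\ \mapsto\ (B=*b\,,\,M)\ ,\qquad |B|^2=|b|^2=\det qq^\dagger\ .
\label{map}
\end{equation}
It identifies $Z/SL(n,\mathbb C)$ with $X$, holomorphically and compatibly with the global symmetries. In the coordinates (\ref{coord}) its inverse is $q=\diag(\pm t,1,\dots,1)\,(-u\ \ \one)$. Likewise $\tilde Z/SL(n,\mathbb C)=\tilde X$.

\vspace{.2cm}
To find the magnetic potential, it is useful to freeze $\lambda$ first, by gauging the baryon number. For $\lambda>0$ and $x\geq0$, define
\begin{equation}
k(\lambda,x)=\min_{a>0}\Big(a+\frac xa-\lambda\ln a\Big)
=\sqrt{\lambda^2+4x}-\lambda\ln\frac{\lambda+\sqrt{\lambda^2+4x}}2\ .
\label{k}
\end{equation}
This function is familiar from quotients by unitary groups (see for instance \cite{RL}). It extends continuously to $\lambda=0$, where it equals $2\sqrt x$. At $x=m_i^2$ the minimum is reached at $a=a_i$, so that
\begin{equation}
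\partial_xk=\frac1{a_i}\ ,\qquad \partial_\lambda k=-\ln a_i\ ,\qquad \partial_\lambda^2k=-\frac1{s_i}\ .
\label{dk}
\end{equation}
For a matrix $M$ of arbitrary rank we put
\begin{equation}
K_\lambda(M)=\tr k(\lambda,M^\dagger M)-n\,k(\lambda,0)\ .
\label{Klambda}
\end{equation}
The subtraction ensures that $K_\lambda=\sum_{i\leq N}k(\lambda,m_i^2)$ whenever $\rank M\leq N$.

For $\lambda>0$ the function $K_\lambda$ is real analytic and strictly psh. By symmetry it suffices to check positivity at $M=\diag(m_i)$. Put $x_i=m_i^2$ and $k'=\partial_xk$. Differentiating $\partial K_\lambda=\tr\big(k'(M^\dagger M)M^\dagger\delta M\big)$ with respect to $M^\dagger$ gives
\begin{equation}
\ddb K_\lambda=\sum_{i,j}\Big[k'(x_j)+x_i\,\frac{k'(x_i)-k'(x_j)}{x_i-x_j}\Big]|\delta M_{ij}|^2
=\sum_{i,j=1}^{N_f}\frac{2\,|\delta M_{ij}|^2}{s_i+s_j}\ .
\label{mesonmetric}
\end{equation}
Indeed the bracket is the divided difference of $xk'=(s-\lambda)/2$ with respect to $x=(s^2-\lambda^2)/4$, understood as a derivative when $x_i=x_j$.

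Now take the electric gauge group to be $U(N)$, with Fayet--Iliopoulos parameter $\lambda>0$. The moduli space is the quotient $X/\mathbb C^*$ by rescalings of $B$. Its potential is obtained by eliminating the vector superfield $V$ \cite{HKLR}. At the minimum, $Qe^{V/2}$ and $e^{-V/2}\tilde Q$ satisfy (\ref{Dflat}), so that $e^{\tr V}|B|^2=\prod_{i\leq N} a_i$. Hence
\begin{equation}
\min_V\Big\{\tr\big(Qe^VQ^\dagger+\tilde Q^\dagger e^{-V}\tilde Q\big)-\lambda\tr V\Big\}=\lambda\ln|B|^2+K_\lambda(M)\ .
\label{UN}
\end{equation}
A magnetic $U(n)$ theory with flat dual quarks, a meson potential $K_M$ and a parameter $\lambda'>0$ has the same moduli space. The same computation gives $\lambda'\ln|b|^2+K_M$, up to a constant.

If the two metrics agree, their restrictions to the Grassmannian $M=0$ give $\lambda'=\lambda$. Then $K_M-K_\lambda$ is harmonic on each complex line $\mathbb CM$ with $\rank M\leq N$. If $K_M$ is invariant, this difference is also radial, hence constant. {\it With gauged baryon number and flat dual quarks, Seiberg's map is therefore a global isometry for $\lambda'=\lambda$ and $K_M=K_\lambda$. On matrices of rank at most $N_c$ this is the only invariant choice, up to a constant.}\footnote{This explains the coset found in \cite{BGS}. Up to a constant, $K_\lambda$ is the potential (\ref{UN}) for $N=N_f$ in the gauge $Q=\one$. In that case the solutions of (\ref{Dflat}), modulo the gauge group, form $U(N_f,N_f)/U(N_f)\times U(N_f)$. The non-compact group acts on $(Q,\tilde Q^\dagger)$ and preserves the K\"ahler form, but not the complex structure.}

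\vspace{.2cm}
We return to the special unitary groups, where $\lambda$ is a modulus. Equation (\ref{UN}) suggests restoring it by a Legendre transformation, a classical device for K\"ahler potentials with a $U(1)$ symmetry \cite{HKLR,Kiselman}. We define, on the whole of $\cV$,
\begin{equation}
\boxed{\ \cK_*=\max_{\lambda\geq0}\Phi\ ,\qquad \Phi=n\lambda\ln\rho+K_\lambda(M)\ ,\qquad
\rho=\frac1n\tr\big(qq^\dagger+\tilde q^\dagger\tilde q\big)\ }
\label{Kstar}
\end{equation}
with the convention $0\ln0=0$. This function is manifestly invariant.

Let us first show that it is finite, continuous and psh. Taking $a=\lambda$ in (\ref{k}) gives
\[
\Phi\leq n\lambda\ln\rho+N\lambda(1-\ln\lambda)+\lambda^{-1}\tr M^\dagger M\ ,
\]
whereas $\Phi=K_0(M)=2\tr\sqrt{M^\dagger M}\geq0$ at $\lambda=0$. On a bounded subset of $\cV$, the variable $\lambda$ can thus be restricted to a fixed compact interval. The function $\Phi$ is jointly continuous for $\rho>0$ and upper semicontinuous everywhere, so the same holds for $\cK_*$. Moreover $\cK_*\geq K_0$, with equality at $\rho=0$, which gives continuity at $\rho=0$ as well. Finally $\cK_*$ is the supremum over $\lambda>0$ of the psh functions $\Phi$, and is therefore psh.

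Let $\cU\subset\cV$ be the set where the maximum is reached at a single value of $\lambda$, with $\lambda>0$ and $\partial_\lambda^2\Phi<0$. Near a point of $\cU$ all maximizers stay close to this value, by compactness. The implicit function theorem then shows that $\cU$ is open and that $\lambda$ and $\cK_*$ are real analytic on it. Differentiating the equation $\partial_\lambda\Phi=0$, we obtain on $\cU$
\begin{equation}
\ddb\cK_*=n\lambda\,\ddb\ln\rho+\ddb K_\lambda+\frac{|\partial(\partial_\lambda\Phi)|^2}{-\partial_\lambda^2\Phi}\ ,
\label{Levi}
\end{equation}
where the field derivatives on the right are taken at fixed $\lambda$. All three terms are non-negative. The second vanishes only if $\delta M=0$, by (\ref{mesonmetric}). The first vanishes only if $(\delta q,\delta\tilde q)=c\,(q,\tilde q)$ for a complex number $c$. For such a variation $\partial(\partial_\lambda\Phi)=nc$, so the third term forces $c=0$. Hence $\cK_*$ defines a K\"ahler metric on $\cU$, in the massive as well as in the massless directions.

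Next we determine the vacua in $\cU$. The quarks enter $\cK_*$ only through $\rho$, and $\partial\cK_*/\partial\rho=n\lambda/\rho>0$. The $D$-terms therefore vanish precisely when $qq^\dagger-\tilde q^\dagger\tilde q=c\,\one$ for some real $c$. If $c=0$, then (\ref{Fflat}) gives $(qq^\dagger)^2=\tilde q^\dagger\tilde qqq^\dagger=0$, so that $\rho=0$, which is excluded in $\cU$. If $c>0$, then $q$ has rank $n$, and
\begin{equation}
\tilde q=0\ ,\qquad qM=0\ ,\qquad qq^\dagger=\rho\,\one\ ,\qquad \rho^n=|b|^2\ .
\label{vac}
\end{equation}
The case $c<0$ is the charge conjugate one.

It remains to see which of the points (\ref{vac}) belong to $\cU$. At such a point $\rank M\leq N$, and (\ref{dk}) gives
\begin{equation}
\partial_\lambda\Phi=\ln|b|^2-\sum_{i=1}^N\ln a_i\ ,\qquad \partial^2_\lambda\Phi=-\sum_{i=1}^N\frac1{s_i}<0\ .
\label{dPhi}
\end{equation}
The product $a_1\cdots a_N$ increases from $\Delta(M)$ to infinity as $\lambda$ runs from $0$ to infinity. The point thus lies in $\cU$ if and only if $|b|^2>\Delta(M)$. Under the map (\ref{map}), this is exactly the inequality (\ref{Mplus}) which defines $\cM_+$. The maximizer solves $a_1\cdots a_N=|B|^2$, so it is the electric parameter $\lambda$ of (\ref{Ke}). The induced magnetic potential is
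\begin{equation}
\cK_*=\lambda\sum_{i=1}^N\ln a_i+\sum_{i=1}^N\big(s_i-\lambda\ln a_i\big)=\sum_{i=1}^Ns_i=K_e\ .
\label{equal}
\end{equation}
We have proved our main result. {\it The moduli space of the magnetic theory with field space $\cU$ and K\"ahler potential $\cK_*$ is carried by Seiberg's map onto $\cM_+\cup\cM_-$. This map is biholomorphic, commutes with the global symmetries, and is an exact isometry.}

The mesonic strata are recovered by taking the closure of these vacua in $\cV$. This adds two kinds of points. The first are $q=\tilde q=0$ with $\rank M=r<N$, because $\Delta(M)<|b|^2$ tends to zero with $b$. There $\cK_*=2\tr\sqrt{M^\dagger M}$, so each of these strata is isometric to the electric stratum of the same rank. The second are the boundaries $|b|^2=\Delta(M)>0$ and $|\tilde b|^2=\Delta(M)>0$, where $\cK_*$ takes the same form. Each of them is mapped bijectively onto the stratum $r=N$. {\it When these two boundaries are identified through (\ref{syzygy}), one obtains the whole of $\cM$, and $\cK_*=K_e$ at every point.} Note that the solutions of (\ref{Fflat}) with $\rank M>N$, which have no electric counterpart, do not belong to the closure.

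Since all our coordinates are holomorphic, the construction can be written in superspace, a step which was left open in \cite{BGS}. With an auxiliary real superfield $\lambda$, the magnetic matter Lagrangian is
\begin{equation}
\int d^4\theta\,\Big[\,n\lambda\ln\frac{\tr\big(q^\dagger e^Vq+\tilde qe^{-V}\tilde q^\dagger\big)}n+K_\lambda(M)\Big]
+\Big(\int d^2\theta\,\tr qM\tilde q+\mathrm{h.c.}\Big)\ .
\end{equation}
For small $M$, eliminating $\lambda$ gives $\cK_*=N\rho^{n/N}+\rho^{-n/N}\tr M^\dagger M+O(M^4)$.

\vspace{.2cm}
One may wonder whether flat dual quarks could be kept by using a different meson metric, or a map other than (\ref{map}). The curvature rules this out. On a K\"ahler manifold with complex structure $J$ and curvature tensor $\mathcal R$, let $H(v,v')=\langle\mathcal R(v,Jv)Jv',v'\rangle$ be the bisectional curvature, with the sign which makes it positive on $\mathbb{CP}^1$.

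On the electric side, let $z_0=(Q,\tilde Q)$ be a $D$-flat point above $X$. Choose the generators so that $\mathrm{Re}\,\langle T^Az_0,T^Bz_0\rangle=\delta^{AB}$. The vectors $y$ which are Hermitian-orthogonal to all the $T^Az_0$ provide holomorphic coordinates on $X$. At $z_0+y$ the $D$-terms are $y^\dagger T^Ay$. Expanding in $V=V^AT^A$, we find that the minimum below is reached at $V^A=-y^\dagger T^Ay+O(y^3)$, and that
\begin{equation}
K_e=\min_V|e^{V/2}(z_0+y)|^2=|z_0+y|^2-\frac12\sum_A(y^\dagger T^Ay)^2+O(y^5)\ .
\end{equation}
There is no cubic term, so the curvature is minus the fourth derivative. Up to a positive factor,
\begin{equation}
H(v,v')=\sum_A\Big[(v^\dagger T^Av)(v'^\dagger T^Av')+|v^\dagger T^Av'|^2\Big]\ .
\end{equation}
Thus $H(v,v)\geq0$, with equality only if all the $v^\dagger T^Av$ vanish. Consequently
\begin{equation}
H(v,v)=0\quad\Longrightarrow\quad H(v,v')\geq0\ \ \text{for all }v'\ .
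\label{property}
\end{equation}

On the magnetic side, take flat dual quarks and any K\"ahler metric on an open set $\Omega$ of meson matrices. No symmetry is assumed. The baryonic vacua are again given by (\ref{vac}). They form a complex submanifold $Y$, defined by $qM=0$, of the Riemannian product $\Gamma\times\Omega$. Here $\Gamma$ is the space of non-zero dual baryons, with potential $n|b|^{2/n}$.

The space $\Gamma$ is a metric cone, whose Euler field $\xi$ generates $q\to e^\tau q$. On the product one therefore has $\nabla_v\xi=Pv$, where $P$ is the projection onto the tangent space of $\Gamma$. As $P$ is parallel, the curvature of the product vanishes whenever one of its arguments is $\xi$. Since $\xi$ is tangent to $Y$, the second fundamental form of $Y$ evaluated on $(\xi,v)$ is the normal component $(Pv)^\perp$. The Gauss equation for a complex submanifold gives
\begin{equation}
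H(\xi,v)=-2\,|(Pv)^\perp|^2\ .
\label{Gauss}
\end{equation}
In particular $H(\xi,\xi)=0$. If $M\neq0$, choose a matrix $E$ such that $qEM\neq0$. The vector $v=(\delta q,\delta M)=(-qE,EM)$ is tangent to $Y$, but $Pv=(-qE,0)$ is not. Hence $H(\xi,v)<0$, in contradiction with (\ref{property}). The points with $M\neq0$ are dense in $Y$, and $X$ is dense in $\cM$, so no holomorphic local isometry exists.

A non-holomorphic isometry would give a second parallel orthogonal complex structure $J'$ on an open subset of $X$. By de Rham's theorem this subset is locally the product of a flat factor and of non-flat factors with irreducible holonomy, all preserved by $J$ and $J'$. On a non-flat factor, $H(v,v)$ is non-negative and not identically zero. The scalar curvature, which is proportional to its average over $v$, is then not identically zero. On an irreducible factor $J'\neq\pm J$ would make the metric hyper-K\"ahler, hence Ricci-flat \cite{Besse}. So $J'=\pm J$ on every non-flat factor, the two complex structures define the same $H$, and the contradiction remains.

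{\it With flat dual quarks, whatever the meson metric, no open subset of a magnetic baryonic branch is isometric to an open subset of the classical electric moduli space.} This applies in particular to the meson manifold proposed in \cite{BGS}.

\vspace{.2cm}
The classical potential $K_e$ is reliable only at large expectation values, and we now drop its explicit form. Call a potential $K$ on $X\cup\tilde X$ {\it admissible} if it is smooth, strictly psh, and invariant under the anomaly-free symmetries and charge conjugation. Every K\"ahler metric with these symmetries has such a potential.\footnote{Pull the K\"ahler form back to the set where $Q$ or $\tilde Q$ has rank $N$. The complement has complex codimension $2(n+1)\geq3$. On this set the second de Rham cohomology therefore vanishes, and so does the first cohomology of the sheaf of holomorphic functions \cite{Scheja}. The form thus has a global potential, which we average over the compact symmetries. On each $SL(N,\mathbb C)$ orbit the result is the real part of a holomorphic function. The group $SU(N)$ shifts this function by constants, which vanish because $SU(N)$ has no additive character. The function is therefore constant on the orbit, and the potential descends.} This covers the exact quantum metric, provided that it is smooth and non-degenerate on $X\cup\tilde X$. Call a magnetic potential {\it regular} if it is invariant, smooth and strictly psh on all of $\cV$. We shall determine where a regular magnetic potential can induce the metric of $K$.

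We first need some properties of an arbitrary smooth, strictly psh function $K$ on $X$ which is invariant under $U(N_f)\times U(N_f)$. Every point can be rotated to the slice of (\ref{coord}) on which $u=0$ and $w$ is diagonal, with entries $w_1,\dots,w_N$. On this slice we write
\begin{equation}
K=f(\beta,\gamma_1,\dots,\gamma_N)\ ,\quad \beta=\ln|t|^2,\quad\gamma_i=\ln|w_i|^2,\qquad
\lambda=\frac{\partial f}{\partial\beta}\ ,\quad\nu_i=\frac{\partial f}{\partial\gamma_i}\ .
\label{f}
\end{equation}
The function $f$ is strictly convex, and symmetric in the $\gamma_i$. It stays bounded as $\gamma_i\to-\infty$, so that $\nu_i>0$. Both $\lambda$ and $\nu_i$ extend continuously to $w_i=0$, where $\nu_i=0$.

Define Hermitian matrices $\mu_L$ and $\mu_R$ by requiring that, for Hermitian $E$, $\tr E\mu_L$ and $\tr E\mu_R$ be the derivatives of $K$ along $L=e^{\tau E/2}$ and $R=e^{-\tau E/2}$. These are the flavour moment maps. A point of the slice is fixed by all diagonal unitary $L=R$ with $L_{11}\cdots L_{NN}=1$. The moment maps commute with these matrices, so they are diagonal:
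\begin{equation}
\mu_L=\diag(\nu_1+\lambda,\dots,\nu_N+\lambda,0,\dots,0)\ ,\qquad \mu_R=\diag(\nu_1,\dots,\nu_N,0,\dots,0)\ .
\end{equation}
For $K=K_e$ they equal $QQ^\dagger$ and $\tilde Q^\dagger\tilde Q$, so the notation $\lambda$ agrees with (\ref{Dflat}). Let $\sigma(\mu)$ be the difference between the largest and the smallest eigenvalue of $\mu$. Whenever all the $\nu_i+\lambda$ are non-negative,
\begin{equation}
\lambda=\sigma(\mu_L)-\sigma(\mu_R)\ .
\label{spread}
\end{equation}
The right-hand side involves only the traceless parts of the moment maps. These are fixed by the K\"ahler form and the Killing vectors of $SU(N_f)\times SU(N_f)$. Indeed the K\"ahler form evaluated on two Killing vectors is, up to a universal factor, the moment map of their commutator, and commutators span the Lie algebra. Hence $\sigma(\mu_L)-\sigma(\mu_R)$ is preserved by every holomorphic local isometry which intertwines these Killing vectors.

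For an admissible potential, charge conjugation and (\ref{syzygy}) give
\begin{equation}
f(\beta,\gamma)=f(\beta',\gamma)\ ,\qquad \beta'=\sum_i\gamma_i-\beta=\ln|\tilde B|^2\ .
\end{equation}
By strict convexity, $\lambda$ has the sign of $\beta-\beta'$. Differentiating the identity also gives $(\nu_i+\lambda)(\beta,\gamma)=\nu_i(\beta',\gamma)>0$, so (\ref{spread}) applies. If some $w_i$ vanishes, then $\tilde B=0$ and $\lambda\geq0$ for all $\beta$ by continuity. Since $\lambda$ is strictly increasing in $\beta$, it is in fact positive. Finally, charge conjugation exchanges $\sigma(\mu_L)$ and $\sigma(\mu_R)$. On the whole of $X\cup\tilde X$ we thus have
\begin{equation}
\operatorname{sign}\big(\sigma(\mu_L)-\sigma(\mu_R)\big)=\operatorname{sign}\big(|B|-|\tilde B|\big)\ .
\label{sign}
\end{equation}

Now let $\cK$ be an invariant magnetic potential. For the moment we require it to be smooth and strictly psh only on the set $\rank q=n$, and allow any singularity elsewhere. At a point (\ref{vac}), a gauge transformation $g$ is undone by the flavour rotation $L=\one+q^\dagger(g-\one)q/\rho$. The $D$-term at this point is therefore an invariant vector of the adjoint representation, and it vanishes. So the branch with $b\neq0$ is always given by (\ref{vac}), and the induced potential is an invariant strictly psh function on $X$.

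Fix $M$ and $\tilde q=0$. The matrices $q$ of rank less than $n$ have codimension $N+1\geq2$. By the theorem of Grauert and Remmert, $\cK$ is bounded above near $q=0$. The induced potential is thus a strictly convex function of $\beta$ which is bounded above as $\beta\to-\infty$, and its slope is positive. Equation (\ref{spread}) applies and gives, for the magnetic metric,
\begin{equation}
\sigma(\mu_L)-\sigma(\mu_R)=\lambda>0\qquad\text{everywhere on }X\ .
\label{positive}
\end{equation}
Compare this with (\ref{sign}). {\it Any holomorphic local isometry from the magnetic branch $b\neq0$ to an admissible electric metric, if it commutes with $SU(N_f)\times SU(N_f)$, takes its values in $\cM_+$.}

The same argument shows that the restriction to $\cU$ in our main result cannot be removed by a better choice of potential. For $|b|^2\leq\Delta(M)$ the maximum in (\ref{Kstar}) is at $\lambda=0$, and $\cK_*$ does not depend on $|b|$. Take any invariant psh function on $\cV$ which induces an admissible metric on all of $\cM_+$ through (\ref{map}). Along (\ref{vac}), at fixed $M$ of rank $N$, it is convex and non-decreasing in $\beta$. By (\ref{spread}) and (\ref{sign}) its slope tends to zero as $|b|^2$ decreases to $\Delta(M)$. It is therefore also constant for $0<|b|^2\leq\Delta(M)$.

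\vspace{.2cm}
We finally show that (\ref{positive}) is the only obstruction. Let $K$ be admissible and let $C\subset\cM_+$ be compact. We may enlarge $C$ so that it is invariant under $U(N_f)\times U(N_f)$. Let $S\subset\cV$ be the compact set formed by the points (\ref{vac}) above $C$ and by their charge conjugates. We shall build a psh function $\Psi_0$ on all of $\cV$ and a smooth strictly psh function $\Psi_1$ near $S$, and then glue them by a method which goes back to Richberg \cite{Richberg}.

For $\rho>0$, let $\phi(q,\tilde q,M)$ be the value of $K$ at the point of the slice with $t=\rho^{n/2}$ and $w_i=m_i$, $i\leq N$. This function is continuous and invariant. Consider a point $p=(\beta,\gamma)$ with $\gamma_1\geq\dots\geq\gamma_N$ and $2\beta>\sum_i\gamma_i$. There $\lambda>0$, and convexity and symmetry give $\nu_1\geq\dots\geq\nu_N>0$. Evaluate the affine function tangent to $f$ at $p$ on the arguments $(n\ln\rho,\ln m_i^2)$. With $\nu_{N+1}=0$, the result is
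\begin{equation}
\ell_p=\mathrm{const}+n\lambda\ln\rho+\sum_{j=1}^N(\nu_j-\nu_{j+1})\ln\|\Lambda^jM\|^2\ ,
\end{equation}
where $\|\Lambda^jM\|=m_1\cdots m_j$ is the operator norm. All the coefficients of the logarithms are non-negative, so $\ell_p$ is psh on $\cV$.

By convexity $\ell_p\leq\phi$ for $\rho>0$. Each $\ell_p$ increases with $\rho$, so the family is locally bounded above near $\rho=0$ as well. Its regularized supremum $\Psi_0$ is an invariant psh function on $\cV$. At each point of the open set $\cO=\{\rho^n>\Delta(M)\}$ with $m_N>0$, one of the $\ell_p$ equals $\phi$. Such points are dense in $\cO$, and $\phi$ is continuous. Hence $\Psi_0=\phi$ on $\cO$, which contains $S$.

To construct $\Psi_1$, put $h=n\ln\rho-\ln\det qq^\dagger$ on $Z$. By the inequality of the arithmetic and geometric means, $h\geq0$, with equality exactly at the points (\ref{vac}). The restriction of $\phi$ to $Z$ is the smooth function $K(e^{h/2}B,M)$. At a point of $S\cap Z$ both $h$ and $dh$ vanish, so that
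\begin{equation}
\ddb(\phi|_Z)=\pi^*\ddb K+\lambda\,\ddb h\ .
\label{LeviZ}
\end{equation}
Both terms are non-negative, because $\lambda>0$ and $h$ is at a minimum. The first vanishes only in the gauge directions $\delta q=Tq$, $\delta M=0$, with $\tr T=0$. There $\ddb h=\tr TT^\dagger$. So (\ref{LeviZ}) is positive definite, and the same holds on $\tilde Z$.

Extend $\phi$ from $Z\cup\tilde Z$ to a smooth function near $S$, and average it over the symmetries. Then add $\alpha\mathcal F$, where
\[
\mathcal F=|qM|^2+|M\tilde q|^2+|\tilde qq|^2
\]
is the Euclidean square of the $F$-terms. This function is invariant and psh. At a point of $Z$, the form $\ddb\mathcal F$ vanishes only if $\delta\tilde q=0$ and $\delta(qM)=0$, that is, on vectors tangent to $Z$. For large $\alpha$ we thus obtain a smooth invariant function $\Psi_1$ which is strictly psh on the closure of a bounded invariant neighbourhood $U$ of $S$. We take $U$ so small that $\overline U\subset\cO$, and that $q$ or $\tilde q$ has rank $n$ throughout $\overline U$. Then $\Psi_1=\Psi_0$ at all the points of $\overline U$ where $\mathcal F=0$.

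To glue the two functions, choose a smooth invariant function $\chi$ which equals $0$ near $S$ and $1$ near $\partial U$. Choose $\eta>0$ so small that $\Psi_1'=\Psi_1-2\eta\chi$ is still strictly psh on $\overline U$, and put $\Psi_0'=\Psi_0-\eta+\alpha'\mathcal F$. The difference $\Psi_0'-\Psi_1'$ equals $-\eta$ on $S$, and $+\eta$ on the part of $\partial U$ where $\mathcal F=0$. Since $\partial U$ is compact, for large $\alpha'$ we have
\begin{equation}
\Psi_0'<\Psi_1'\ \ \text{on }S\ ,\qquad \Psi_0'>\Psi_1'\ \ \text{on }\partial U\ .
\label{glue}
\end{equation}
Convolve $\Psi_0'$ with a narrow radial density, and add a small positive multiple of the squared Euclidean norm of $\cV$. The result $\Psi_0''$ is smooth and strictly psh on $\cV$. It is invariant, because the symmetries act by unitary linear maps. It still satisfies (\ref{glue}), because $\Psi_0'$ is continuous near $\overline U$.

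Define $\cK$ as the regularized maximum of $\Psi_0''$ and $\Psi_1'$ in $U$, with a sufficiently small $\epsilon$, and as $\Psi_0''$ outside $U$. By (\ref{glue}), $\cK$ is regular and coincides with $\Psi_1$ near $S$. On the vacua close to $S$ it therefore equals $K$. Combining this with the necessary condition found above, we obtain the following criterion. {\it Let $K$ be any admissible electric potential and $C$ a compact subset of $X$. A regular magnetic K\"ahler potential making Seiberg's map an isometry near $C$ exists if and only if $|B|>|\tilde B|$ on $C$.} The same potential then gives an isometry near the charge conjugate of $C$.

\vspace{.2cm}
To summarize, the magnetic potential (\ref{Kstar}) reproduces the classical electric sigma model exactly on the two baryonic branches, and gives the mesonic strata as boundary values. Flat dual quarks can do the same when the baryon number is gauged, but not otherwise. For any electric metric with the required symmetries, the hypersurface $|B|=|\tilde B|$ is the exact limit of a regular tree-level magnetic description. This agrees with the fact that the relation (\ref{syzygy}), which joins the two branches, is generated non-perturbatively in the magnetic theory \cite{Seiberg}. All these statements concern metrics induced at tree level from a magnetic K\"ahler potential. They do not determine which admissible metric the quantum theory selects.

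\end{document}
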